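# Exact Error Probability for Channel and Source Coding on Markov Chains below the Critical Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the minimum decoding error probability of channels with conditional Markovian additive noise on an interval of rates immediately below the critical rate. For positive transition matrices satisfying a generic condition, we show that no code improves on the union bound of random coding by more than a factor $1-e^{-\gamma n}$. This bound is a one-dimensional integral of a matrix power, so it is efficiently computable, and it gives the optimal coding length up to an exponentially small number of nats. The result covers the binary symmetric channel and the Gilbert–Elliott channel with state information at the receiver. Without the generic condition, we determine the error probability up to a constant factor. The same results hold for linear source coding with side information. No non-hidden assumption is needed.

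## I. Introduction

Finite-length analysis places the best error probability between an achievability bound and a converse bound. This paper exhibits a range of rates in which the two bounds agree up to an exponentially small relative error. We explain the problem, the results and the method in turn.

### A. Two criteria and the critical rate

Hayashi and Watanabe [1] proposed two criteria for a finite-length bound: it should be efficiently computable, and it should be asymptotically optimal. For Markov noise, their bounds meet both criteria in the large deviation regime, with three restrictions. The transition matrix must be strongly non-hidden, the bounds agree only in the exponent, and the rate must be at least the critical rate $R_{\rm cr}$.

The last two restrictions are present even for memoryless channels. Below $R_{\rm cr}$, the sphere-packing bound and the random coding bound have different exponents. Above $R_{\rm cr}$, the known bounds for the binary symmetric channel (BSC) differ by a constant factor.

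### B. Main Contribution for Channel Coding

Let $\mathrm P_{\rm c}(n,M)$ be the least average error probability of a code with $M$ words of length $n$. Let $U_n(M)$ be the pairwise union bound for a uniformly random code, defined in (9). We show that there is $\eta>0$ such that, at every rate in $(R_{\rm cr}-\eta,R_{\rm cr})$ and for all large $n$,
$$
(1-e^{-\gamma n})\,U_n(M)\le \mathrm P_{\rm c}(n,M)\le U_n(M).
$$
The lower bound holds for all codes, linear or not. To our knowledge, the error probability was not previously known up to a factor $1+o(1)$ at any rate strictly between zero and capacity, even for the BSC.

**Table I. Summary of results for Markov noise.**

| Result | Transition matrix | Rates | Agreement of the bounds |
|---|---|---|---|
| [1] | strongly non-hidden | $R\ge R_{\rm cr}$ | exponent |
| Theorem 2 | positive, Assumption 1 | $R_{\rm cr}-\eta<R<R_{\rm cr}$ | factor $1-e^{-\gamma n}$ |
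| Theorem 3 | positive | $R_{\rm cr}-\eta<R<R_{\rm cr}$ | constant factor |

The proof perturbs the output at a small fraction $t$ of positions. Given the perturbed output, the decoder faces a list of codewords and a very weak memoryless channel. At low list rates, three codewords are almost never confused simultaneously, so the error is a sum over pairs. We approximate this sum by a positive semidefinite kernel of low degree, whose constant term is exactly the random coding value.

### C. Related Works

Elias [2] and Dobrushin [3] found the order of the error probability of symmetric memoryless channels above $R_{\rm cr}$. Altuğ and Wagner [4] refined the prefactors for more general channels. Honda [5] found exact asymptotics for the random coding ensemble, which do not give a converse.

Below $R_{\rm cr}$, the closest results are those of Barg and McGregor [6], who built on Litsyn [7], and of Burnashev [8]. They show that the random coding *exponent* is tight on an interval below $R_{\rm cr}$ for the BSC and the Gaussian channel. Their proofs use distance distributions in Hamming space or on the sphere. For general memoryless channels, see the upper bounds on the exponent in [9], [10].

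Three ingredients of our proof have precedents.

- The reduction to a list follows the straight-line argument of Shannon, Gallager and Berlekamp [9]. An auxiliary receiver is also used by Somekh-Baruch [10].
- Bounding a sum over pairs by a positive semidefinite kernel is the method of Delsarte and Yudin [11]. Cohn and de Courcy-Ireland [12] used it to show that random lattices are asymptotically optimal for certain Gaussian energies.
- Our symmetrization of pairs plays the role that Komlós's Ramsey argument plays at rate zero [13].

### D. Organization of Paper

Section II introduces the information measures. Section III treats channel coding, and Section IV treats source coding with side information. The main technical lemma is proved in the Appendix.

### E. Notations

Logarithms are natural. The positive constants $c,C$, and those in $O(\cdot)$, depend only on the noise process and may change from line to line. We abbreviate positive semidefinite to PSD. Entrywise products of PSD matrices are PSD, and the entries of a PSD matrix have a nonnegative sum.

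## II. Information Measures

### A. Information Measures for Transition Matrix

Let $\mathcal X$ be a finite abelian group and $\mathcal Y$ a finite set. Let $P(x,y)$, for $x\in\mathcal X^n$ and $y\in\mathcal Y^n$, be the law of a Markov chain on $\mathcal X\times\mathcal Y$. **Throughout, its transition matrix $W$ and its initial distribution are strictly positive.** For real $\omega$, define
$$
A_\omega(y):=\sum_xP(x,y)^{1/2+\mathrm i\omega},\qquad Z_n(\omega):=\sum_y|A_\omega(y)|^2,\qquad Z_n:=Z_n(0).
$$
Here $\log Z_n$ is the upper conditional Rényi entropy of order $1/2$. The quantity $Z_n(\omega)$ is computed from the $(n-1)$th power of the matrix
$$
T_\omega(x,x',y|\tilde x,\tilde x',\tilde y):=W(x,y|\tilde x,\tilde y)^{1/2+\mathrm i\omega}\,W(x',y|\tilde x',\tilde y)^{1/2-\mathrm i\omega}.
$$
If $\Lambda$ is the Perron–Frobenius eigenvalue of $T_0$, then $c\Lambda^n\le Z_n\le C\Lambda^n$.

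The *critical law* is
$$
P_n^*(x,x',y):=\sqrt{P(x,y)P(x',y)}\,/Z_n .
$$
It is a Markov chain whose transition probabilities are bounded below. Normalizing $T_0$ by its Perron–Frobenius eigenvector gives a stationary chain $(X^*,X'^*,Y^*)$. The density of $P_n^*$ with respect to this chain is bounded above and below, and their local marginals agree asymptotically away from the two ends.

Let $H^*$ be the conditional entropy rate of $X^*$ given $Y^*$. The cutoff rate and the critical rate are
$$
R_0:=\log|\mathcal X|-\log\Lambda,\qquad R_{\rm cr}:=\log|\mathcal X|-H^* .
$$
For memoryless noise these are the usual quantities.

**Assumption 1.** For each $\sigma\in\mathcal Y^3$, the function
$$
V_\sigma(a):=\Pr\{(X_1^*,X_2^*,X_3^*)=a,\ (Y_1^*,Y_2^*,Y_3^*)=\sigma\}
$$
has a nowhere vanishing Fourier transform on the group $\mathcal X^3$.

These Fourier coefficients are real analytic in $W$. They are all nonzero when the noise is memoryless, independent of $Y$, and close to a point mass. Hence Assumption 1 holds for almost every $W$.

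### B. Information Measures for Perturbed Noise

Put $N:=\lfloor(n-1)/4\rfloor$. For $1\le i\le N$, *block* $i$ consists of positions $4i-2,4i-1,4i$. The *letter* $u_i\in\Omega:=(\mathcal X\times\mathcal Y)^5$ is the restriction of $(x,y)$ to positions $4i-3,\dots,4i+1$.

Let $\mathcal D:=\mathcal X^3\setminus\{0\}$. For small $t>0$, let $\pi$ be the law on $\mathcal X^3$ giving mass $t$ to each $g\in\mathcal D$. Let $\xi=(\xi_1,\dots,\xi_N)$ have law $\pi^N$. We regard $\xi$ as an element of $\mathcal X^n$ that vanishes outside the blocks. No transition involves two blocks, so
$$
P(x-\xi,y)=P(x,y)\prod_{i=1}^Nv_{\xi_i}(u_i)^2 \tag{1}
$$
for positive functions $v_g$ on $\Omega$, with $v_0=1$.

Let $V$ be the stationary law of five consecutive symbols of $(X^*,Y^*)$. Since $P_n^*(x,y)=\sqrt{P(x,y)}A_0(y)/Z_n$, we have
$$
V(a)v_g(a)=V(a-g), \tag{2}
$$
where $g$ is subtracted from the three middle noise symbols of $a$. Define
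$$
D:=\sum_aV(a)\sum_{g\in\mathcal D}(v_g(a)-1)^2 .
$$
If $D=0$, then $P(x,y)$ does not depend on $x_2,\dots,x_{n-1}$. In that case $R_{\rm cr}=0$ and Assumption 1 fails. We assume $D>0$ from now on.

We use the bounded differences inequality for uniformly ergodic Markov chains [14]. In our setting it says the following. If changing one symbol changes $f(x,x',y,\xi)$ by at most $C$, then under $P_n^*\times\pi^N$,
$$
\Pr\{|f-\mathsf Ef|>r\}\le2e^{-cr^2/n}. \tag{3}
$$

**Lemma 1.** Under $P_n^*\times\pi^N$, the limit $H_t:=\lim_n\frac1nH(X^n+\xi|Y^n)$ exists. It is continuous in $t$, and $H_t\ge H^*+ct$ for small $t$, with equality at $t=0$.

*Proof.* The increase in entropy is $I(\xi;X^n+\xi|Y^n)$. Put $h(a):=\sum_g\pi(g)v_g(a)$, with the sum over $\mathcal X^3$. By (1), the posterior of $\xi$ is a product of the laws $\pi_a(g):=\pi(g)v_g(a)/h(a)$, where $a$ runs over the perturbed letters. By (2), these letters have limiting law $Vh$. Therefore
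$$
H_t-H^*=\frac14\sum_aV(a)h(a)\,\mathrm{KL}(\pi_a\|\pi)
=\frac t4\sum_{a,g}V(a)\big(v_g\log v_g-v_g+1\big)(a)+O(t^2).
$$
The coefficient of $t$ is positive because $D>0$. ∎

In particular, $D>0$ is equivalent to $R_{\rm cr}>0$.

### C. Fourier Representation of the Minimum

Call a symmetric positive measure $\nu$ on $\mathbb R$ *admissible* if it has a density bounded below near $0$ and
$$
\int e^{\mathrm i\omega\ell}\,\nu(d\omega)\le e^{-|\ell|/2}\qquad(\ell\in\mathbb R).
$$
Its total mass is then at most one, and for $p,p'>0$,
$$
\int p^{1/2+\mathrm i\omega}p'^{\,1/2-\mathrm i\omega}\,\nu(d\omega)\le\min\{p,p'\}. \tag{4}
$$
Equality holds for the Cauchy law $\nu_*(d\omega):=d\omega/(2\pi(\omega^2+1/4))$.

**Lemma 2.** Every neighborhood of $0$ supports an admissible measure. Each admissible $\nu$ satisfies, for some $c_\nu>0$,
$$
c_\nu Z_n/\sqrt n\le\int Z_n(\omega)\,\nu(d\omega)\le CZ_n/\sqrt n. \tag{5}
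$$

*Proof.* Let $\varphi$ be the fourfold convolution of the indicator of $[-a,a]$. Near the ends of its support, $\varphi''\ge0$. Hence $\varphi+\varphi''/B^2\ge0$ for large $B$, and this function is positive at $0$. Its Fourier transform is $(1-\ell^2/B^2)(2\sin(a\ell)/\ell)^4$, which is bounded and is nonpositive for $|\ell|\ge B$. A small multiple is therefore admissible.

Put $\ell:=\log P(X^n,Y^n)-\log P(X'^n,Y^n)$ under $P_n^*$. Then
$$
0\le Z_n(\omega)=Z_n\,\mathsf E\cos(\omega\ell).
$$
By symmetry and (3), $\mathsf E\ell^2\le Cn$. So $Z_n(\omega)\ge Z_n/2$ for $|\omega|\le c/\sqrt n$, which gives the lower bound.

For the upper bound, condition on $X'^n$, on $Y^n$, and on $X^n$ outside the blocks. Then $\ell$ is a constant plus a sum of independent bounded terms. Since $D>0$, at least $cn$ of them have variance at least $c$, except with probability $e^{-cn}$. By the Berry–Esseen theorem, each unit interval has probability at most $C/\sqrt n$. Thus $\mathsf Ee^{-|\ell|/2}\le C/\sqrt n$. ∎

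## III. Channel Coding

### A. Formulation and Achievability Bound

On input $\mathbf c\in\mathcal X^n$, the *conditional additive channel* outputs $(\mathbf c+X^n,Y^n)$, where $(X^n,Y^n)\sim P$. For a finite family of nonnegative numbers, write
$$
\operatorname{err}(w_j)_j:=\sum_jw_j-\max_jw_j .
$$
A code $\mathbf c_1,\dots,\mathbf c_M$ with optimal decoding has average error probability
$$
\mathrm P_{\rm e}=\frac1M\sum_{r,y}\operatorname{err}\big(P(r-\mathbf c_m,y)\big)_m . \tag{6}
$$
Let $\mathrm P_{\rm c}(n,M)$ be its minimum over all codes.

The function $\operatorname{err}$ is superadditive over disjoint subfamilies. It also satisfies
$$
\operatorname{err}(w_j)_j\le\sum_{j<l}\min\{w_j,w_l\}, \tag{7}
$$
$$
\operatorname{err}(w_j)_j\ge\sum_{j<l}\min\{w_j,w_l\}-\sum_{j<l<k}\min\{w_j,w_l,w_k\}. \tag{8}
$$
To see this, apply $\binom K2-\binom K3\le(K-1)_+\le\binom K2$ to $K=\#\{j:w_j>\lambda\}$ and integrate over $\lambda$.

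Choosing the codewords independently and uniformly, (7) gives the standard bound $\mathrm P_{\rm c}(n,M)\le U_n(M)$, where
$$
U_n(M):=\frac{M}{2|\mathcal X|^n}\sum_{x,x',y}\min\{P(x,y),P(x',y)\}
=\frac{M}{2|\mathcal X|^n}\int Z_n(\omega)\,\nu_*(d\omega). \tag{9}
$$
Each value of the integrand takes $O(\log n)$ multiplications of matrices of fixed size.

### B. Converse Bound for a List

A *list* consists of words $u_1,\dots,u_L\in\Omega^N$ together with functions
$$
w_j(\xi)=q_j\prod_iv_{\xi_i}(u_{j,i})^2,\qquad q_j>0 .
$$
With expectations over $\xi\sim\pi^N$, put
$$
\mathrm{Err}:=\mathsf E\operatorname{err}(w_j(\xi))_j,\qquad S(\omega):=\sum_j\mathsf E\,w_j^{1/2+\mathrm i\omega}.
$$
Given $\epsilon>0$, the list is *regular* if the following conditions hold.

- **(R1)** At each block, all $L$ letters have the same $\mathcal Y$-part.
- **(R2)** In each word, the frequency of every letter $a$ is within $\sqrt t$ of $V(a)$.
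- **(R3)** $e^{-t^2N}\le(\mathsf E\sqrt{w_j})^2\le e^{t^2N}$ for every $j$.
- **(R4)** $e^{\epsilon tN/2}\le L\le e^{\epsilon tN}$.

**Lemma 3.** For every sufficiently small $\epsilon>0$, there are $\kappa\in(0,\epsilon/2)$, $t_0>0$ and an admissible $\nu$ with the following property. For $0<t\le t_0$ and $N\ge N_0(t)$, every regular list satisfies
$$
2\,\mathrm{Err}\ge\int|S(\omega)|^2\,\nu(d\omega)-L^2e^{-\kappa tN}. \tag{10}
$$
Under Assumption 1, one can take $\nu=\nu_*$.

*Proof.* See the Appendix. ∎

### C. Finite-Length Bounds for Markov Noise Channel

**Theorem 1 (Converse).** Suppose that $R_{\rm cr}>0$. There are $\eta>0$ and an admissible $\nu$ such that, for each $R\in(R_{\rm cr}-\eta,R_{\rm cr})$, some $\gamma>0$ has the following property. If $\frac1n\log M_n\to R$, then for all large $n$,
$$
\mathrm P_{\rm c}(n,M_n)\ge\frac{M_n}{2|\mathcal X|^n}\left[\int Z_n(\omega)\,\nu(d\omega)-e^{-\gamma n}Z_n\right].
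$$
Under Assumption 1, one can take $\nu=\nu_*$.

*Proof.* Fix a code with $M=M_n$ words and put $J:=M^2Z_n/|\mathcal X|^n$. We may assume $M\mathrm P_{\rm e}\le J$, since otherwise there is nothing to prove.

*Step 1: Choice of $t$.* Take $\epsilon$ small enough for Lemma 3 and small compared with the constant in Lemma 1. Decrease $t_0$ so that $t_0\le\kappa/100$. The function
$$
t\mapsto\log|\mathcal X|-H_t+3\epsilon t/16
$$
is continuous, equals $R_{\rm cr}$ at $0$, and is smaller at $t_0$. Its drop on $[0,t_0]$ defines $\eta$. Choose $t\in(0,t_0]$ at which it equals $R$. Then
$$
L_0:=Me^{nH_t}/|\mathcal X|^n=e^{3\epsilon tN/4+o(n)} .
$$

*Step 2: Typical set.* Define $a_\omega(x,y):=\mathsf E\,P(x-\xi,y)^{1/2+\mathrm i\omega}$. Translation invariance gives
$$
\sum_xa_\omega(x,y)=A_\omega(y). \tag{11}
$$
Under $P_n^*\times\pi^N$, the pair $(X^n+\xi,Y^n)$ has law $Q(x,y):=a_0(x,y)A_0(y)/Z_n$. Thus $Q(y)=A_0(y)^2/Z_n$ and $Q(x|y)=a_0(x,y)/A_0(y)$.

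The limit $\alpha:=\lim\frac1n\mathsf E_Q\log A_0$ exists because $Y^*$ has an entropy rate. Put
$$
\bar a:=e^{n(\alpha-H_t)},\qquad\theta:=t^2n/10 .
$$
Call $(x,y)$ *typical* if its letter frequencies are within $\sqrt t$ of $V$ and
$$
|\log A_0(y)-n\alpha|\le\theta,\qquad|\log a_0(x,y)-\log\bar a|\le\theta .
$$
These statistics have bounded differences because $W>0$. By (3) and Lemma 1, the atypical set has exponentially small $Q$-probability.

Let $\mathcal Y_0$ be the set of $y$ satisfying the first inequality. We record
$$
|\mathcal Y_0|e^{2n\alpha}\le Z_ne^{2\theta},\qquad \bar aL_0=e^{n\alpha}M/|\mathcal X|^n. \tag{12}
$$

*Step 3: Lists.* Replace $r$ by $r-\xi$ in (6) and average over $\xi$. This gives
$$
M\mathrm P_{\rm e}=\sum_{r,y}\mathsf E\operatorname{err}\big(P(r-\mathbf c_m-\xi,y)\big)_m. \tag{13}
$$
For each $(r,y)$, form the list of those $m$ for which $(r-\mathbf c_m,y)$ is typical, with
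$$
w_m(\xi):=P(r-\mathbf c_m-\xi,y)/\bar a^2 .
$$
By (1), it satisfies (R1)–(R3). Put $L_-:=L_0e^{-\kappa tN/4}$ and $L_+:=\lceil L_0e^{\kappa tN/4}\rceil$. Call the list *moderate* if its size lies in $[L_-,L_+]$. Moderate lists are regular for large $n$.

Give each triple $(m,r,y)$ the weight $Q(r-\mathbf c_m,y)/M$. These weights sum to one. We claim that the weight $\Delta_n$ of the triples not belonging to a moderate list is exponentially small.

Atypical triples were handled in Step 2. Each typical triple has weight at most $\bar ae^{n\alpha+2\theta}/(MZ_n)$. Lists smaller than $L_-$ contain at most $|\mathcal X|^n|\mathcal Y_0|L_-$ triples. By (12), their weight is at most $e^{4\theta-\kappa tN/4}$.

Suppose that lists larger than $L_+$ contain $I$ triples in total. Divide at least half of each such list into groups of size $L_+$. In each group,
$$
S(0)\ge L_+e^{-\theta},\qquad |S'(\omega)|\le CnS(0).
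$$
Hence $\int|S|^2d\nu\ge c_\nu S(0)^2/n$, and Lemma 3 gives $2\,\mathrm{Err}\ge L_+^2e^{-3\theta}$ for large $n$. By superadditivity and (13),
$$
2J\ge2M\mathrm P_{\rm e}\ge(I/2)\,\bar a^2L_+e^{-3\theta}.
$$
By (12), these triples have weight at most $4e^{5\theta-\kappa tN/4}$. The claim follows because $t\le\kappa/100$.

*Step 4: Summation.* For a moderate list, put $S_{r,y}(\omega):=\sum_ma_\omega(r-\mathbf c_m,y)$, with $m$ running over the list. For all other lists, put $S_{r,y}:=0$. By (11),
$$
\Big|\sum_rS_{r,y}(\omega)-MA_\omega(y)\Big|\le M\delta(y),\qquad\sum_yA_0(y)\delta(y)=\Delta_nZ_n,
$$
where $M\delta(y)$ is the sum of $a_0$ over the omitted pairs $(m,r)$. The Cauchy–Schwarz inequality in $r$ now gives
$$
\sum_{r,y}|S_{r,y}(\omega)|^2\ge\frac{M^2}{|\mathcal X|^n}\big(Z_n(\omega)-2\Delta_nZ_n\big).
$$
Apply Lemma 3 to every moderate list and use (13):
$$
2M\mathrm P_{\rm e}\ge\frac{M^2}{|\mathcal X|^n}\int Z_n(\omega)\,\nu(d\omega)-2\Delta_nJ-|\mathcal X|^n|\mathcal Y_0|\,\bar a^2L_+^2e^{-\kappa tN}.
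$$
By (12), the last term is at most $2Je^{2\theta-\kappa tN/2}$. This proves the theorem. ∎

Combining Theorem 1 with (5) and (9), and decreasing $\gamma$, we obtain the main results.

**Theorem 2 (Exact error probability).** Suppose that Assumption 1 holds. There is $\eta>0$ such that, for each $R\in(R_{\rm cr}-\eta,R_{\rm cr})$, some $\gamma>0$ has the following property. If $\frac1n\log M_n\to R$, then for all large $n$,
$$
(1-e^{-\gamma n})\,U_n(M_n)\le\mathrm P_{\rm c}(n,M_n)\le U_n(M_n).
$$

**Theorem 3 (Every positive transition matrix).** Suppose that $R_{\rm cr}>0$. There is $\eta>0$ such that, if $\frac1n\log M_n\to R\in(R_{\rm cr}-\eta,R_{\rm cr})$, then for all large $n$,
$$
c\,\frac{M_ne^{-nR_0}}{\sqrt n}\le\mathrm P_{\rm c}(n,M_n)\le C\,\frac{M_ne^{-nR_0}}{\sqrt n}.
$$
In particular, the reliability function equals $R_0-R$ on this interval.

Let $M(n,\varepsilon)$ be the largest code size with error probability at most $\varepsilon$. The function $U_n(M)$ is linear in $M$. Also, $\mathrm P_{\rm c}(n,M)$ is nondecreasing in $M$, since one may delete the worst codeword. Theorem 2 can therefore be inverted.

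**Corollary 1 (Coding length).** Under Assumption 1, let $R_0-R_{\rm cr}<E<R_0-R_{\rm cr}+\eta$. Then, for some $\gamma>0$,
$$
\log M(n,e^{-nE})=-nE-\log U_n(1)+O(e^{-\gamma n}).
$$

### D. Examples

**Example 1 (BSC).** Let the crossover probability be $0<p<1/2$. Put $z:=2\sqrt{p(1-p)}$ and $\beta:=\log\frac{1-p}p$. The critical noise is i.i.d. and nonuniform, so Assumption 1 holds. We have $Z_n(\omega)=(1+z\cos\beta\omega)^n$. Laplace's method at the points $\omega\in2\pi\mathbb Z/\beta$ gives, at the rates of Theorem 2,
$$
\mathrm P_{\rm c}(n,M)=(1+o(1))\,\frac{1+z}{2\sqrt{2\pi nz(1-z)}}\;M\Big(\frac{1+z}2\Big)^n .
$$

**Example 2 (Gilbert–Elliott channel with state information).** Let $Y^n$ be a positive Markov chain. Given $Y^n$, let the noise bits be independent with parameters $p_{Y_i}\in(0,1/2)$. The critical noise is again conditionally independent and nonuniform, so Theorem 2 applies. Here $Z_n(\omega)$ is computed from the matrix $W(y|\tilde y)(1+z_y\cos\beta_y\omega)$, where $z_y,\beta_y$ are defined from $p_y$ as in Example 1.

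**Remark 1.** Theorem 2 fails without some hypothesis on $W$. On the ternary erasure channel, the number $K$ of words of a linear code compatible with an output is $0$, $1$, or at least $3$. Hence $(K-1)_+\le\frac23\binom K2$, and random linear codes achieve $\frac23U_n(M)$.

## IV. Source Coding with Full Side-Information

Let $\mathcal X=\mathbb F_q$. A linear encoder $f:\mathbb F_q^n\to\mathbb F_q^{n-k}$ compresses $X^n$, and the decoder also sees $Y^n$. Let $\mathrm P_{\rm s}[f]$ be the error probability under optimal decoding. A random linear map $F$ is *two-universal* if $\Pr\{F(x)=F(x')\}\le q^{k-n}$ for all $x\ne x'$.

**Theorem 4.** Suppose that Assumption 1 holds and that $\frac{n-k}n\log q$ converges to a point of $(H^*,H^*+\eta)$. Then there is $\gamma>0$ such that, for all large $n$, every linear $f$ and every two-universal linear $F$ satisfy
$$
\mathrm P_{\rm s}[f]\ge(1-e^{-\gamma n})\,U_n(q^k),\qquad\mathsf E\,\mathrm P_{\rm s}[F]\le U_n(q^k).
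$$
If we assume only $R_{\rm cr}>0$, the same holds with a positive constant in place of $1-e^{-\gamma n}$.

*Proof.* The error $\mathrm P_{\rm s}[f]$ is the sum of $\operatorname{err}(P(x,y))_{x\in\mathcal K}$ over all $y$ and all cosets $\mathcal K$ of $\ker f$. By (6), it equals the error probability of the channel code $\ker f$, which has at least $q^k$ words. The lower bounds follow from Theorems 2 and 3. The upper bound follows from (7) and two-universality. ∎

Thus, under Assumption 1, two-universal linear hashing is optimal among linear source encoders up to an exponentially small relative error. Its kernels are optimal in the same sense among all channel codes.

## V. Discussion and Conclusion

On an interval below the critical rate, the computable expression (9) gives the optimal error probability with exponentially small relative error. Both criteria of [1] are therefore met there in a strong sense.

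The interval produced by the proof is short, and we have not tracked the block length from which the converse applies. It remains open how far toward the expurgation rate the result extends. Our method also does not give the exact constant above the critical rate, where confusions among three or more codewords are no longer negligible.

## Appendix: Proof of Lemma 3

### A. Preparation for Proofs

We choose constants in the order
$$
1\gg\epsilon\gg\delta\gg b\gg s\gg\kappa\gg t,
$$
each sufficiently small in terms of the preceding ones. Then we take $N$ large. The constants $c,C$ do not depend on these parameters. Put $d:=\lfloor\delta tN\rfloor$.

By (R3), $|S(\omega)|^2\le L^2e^{t^2N}$. So we may assume
$$
\mathrm{Err}\le L^2e^{t^2N}. \tag{14}
$$
Define
$$
O_{jl}:=\mathsf E\min\{w_j,w_l\},\qquad B_{jl}:=\mathsf E\sqrt{w_jw_l},
$$
$$
G_{jl}:=t\sum_i\sum_{g\in\mathcal D}(v_g(u_{j,i})-1)(v_g(u_{l,i})-1).
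$$
Define $O_{jlk}$ similarly for triples. The matrix $G$ is PSD, and $|G_{jl}|\le CtN$. Expanding the product over blocks and using (R2) and (R3), we get
$$
B_{jl}=e^{G_{jl}+O(t^2N)},\qquad G_{jj}=DtN+O(t^{3/2}N). \tag{15}
$$
The *pair law* of $(j,l)$ is the product law proportional to $\sqrt{w_jw_l}\,\pi^N$.

### B. Triples Are Negligible

**Lemma 4.** $\sum_{j\ne l}O_{jl}\le2\,\mathrm{Err}+L^2e^{-\epsilon tN}$.

*Proof.* Let $Q_j$ be the probability law proportional to $w_j\pi^N$. Let $\bar O_{jl}$ and $\bar O_{jlk}$ be the overlaps of these laws. By (15), all the normalizers equal $e^{DtN+O(t^{3/2}N)}$. For $j\ne l$ we have $O_{jl}\le\mathrm{Err}$, so (14) and (R4) give
$$
\bar O_{jl}\le e^{-DtN/2}. \tag{16}
$$

For such a pair, put
$$
f(\sigma):=\log\sum_\xi Q_j^\sigma Q_l^{1-\sigma},\qquad\Theta_{jl}:=\sum_{i,g}\log^2\frac{v_g(u_{j,i})}{v_g(u_{l,i})}.
$$
For $0\le\sigma\le1$, the law proportional to $Q_j^\sigma Q_l^{1-\sigma}$ is a product law. At every block, it gives each $g\in\mathcal D$ a probability between $ct$ and $Ct$. Since $f''$ is the variance of $\log(Q_j/Q_l)$ under this law,
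$$
ct\Theta_{jl}\le f''\le Ct\Theta_{jl}.
$$
As $f(0)=f(1)=0$, the minimizer lies in $[c,1-c]$, and the minimum $f_{jl}$ is at least $-Ct\Theta_{jl}$.

Let $Q_{jl}$ be the tilted law at the minimizer. Under it, $\log(Q_j/Q_l)$ has mean zero and variance $O(N)$. Jensen's inequality gives
$$
\bar O_{jl}\ge e^{f_{jl}}\,\mathsf E_{Q_{jl}}e^{-|\log(Q_j/Q_l)|}\ge e^{f_{jl}-C\sqrt N}. \tag{17}
$$
In particular, (16) implies $\Theta_{jl}\ge cN$.

Take three distinct indices, say $1,2,3$. Pointwise,
$$
\min\{Q_1,Q_2,Q_3\}\le\prod_{j<l}(e^{f_{jl}}Q_{jl})^{1/3}.
$$
Fix $(i,g)$, and order the three numbers $\log v_g(u_{j,i})$ as $\lambda\le\lambda'\le\lambda''$. Up to a common constant, the log-odds of $g$ against $0$ under each $Q_{jl}$ is twice a convex combination of two of these numbers, with both weights at least $c$. The combinations for $(\lambda,\lambda')$ and $(\lambda',\lambda'')$ differ by at least $c(\lambda''-\lambda)$.

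Consequently, the squared Hellinger distances between the three block laws sum to at least $ct\sum_g(\lambda''-\lambda)^2$. For any three laws, $1-\sum(pp'p'')^{1/3}$ is at least a constant times this sum of squared distances. Multiplying over blocks gives
$$
\sum_\xi(Q_{12}Q_{13}Q_{23})^{1/3}\le e^{-ct\Theta_{12}}\le e^{-ctN}.
$$
Using (17) and restoring the normalizers, we obtain
$$
O_{123}\le e^{-ctN}\max_{j\ne l}O_{jl}\le L^2e^{t^2N-ctN}.
$$
For small $\epsilon$, the sum over at most $L^3$ triples is at most $\frac12L^2e^{-\epsilon tN}$. Now apply (8). ∎

### C. Moments of the Correlation

**Lemma 5.** For even $k$ with $2\le k\le2d$,
$$
\sum_{j,l}(eG_{jl}/k)^k\le L^2e^{Ct^2N}. \tag{18}
$$
Consequently,
$$
\sum_{j,l:\,|G_{jl}|\le2d}e^{|G_{jl}|}\le L^2e^{Ct^2N}. \tag{19}
$$

*Proof.* We first select pairs whose log-likelihood ratio is nearly centered. By (R3), the mean of $\log(w_j/w_l)$ under the pair law is $N\alpha_{jl}+O(t^2N)$, where
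$$
\alpha_{jl}=\frac1N\sum_i\alpha(u_{j,i},u_{l,i}).
$$
Here $\alpha(a,a')$ is the mean of $2\log\frac{v_g(a)h(a')}{v_g(a')h(a)}$ under the law proportional to $\pi(g)v_g(a)v_g(a')$. It is antisymmetric, and $|\alpha|\le1$ for small $t$. The variance of $\log(w_j/w_l)$ is $O(N)$, so Jensen's inequality gives
$$
O_{jl}\ge B_{jl}\exp(-N|\alpha_{jl}|-Ct^2N). \tag{20}
$$

Let $\tau_{jl}$ be the fraction of blocks with $u_{j,i}=u_{l,i}$. Put
$$
m:=\lceil\sqrt N\rceil,\qquad\Phi:=e^{m|\Omega|\tau},\qquad F:=\Big(\frac{1+\cos\alpha}2\Big)^m=\sum_{|r|\le m}c_re^{\mathrm ir\alpha}.
$$
These operations on matrices are entrywise. We have $c_r\ge0$ and $c_0\ge1/(2m+1)$.

For $|r|\le m$, the Hermitian matrix $m|\Omega|\mathbf 1[a=a']+\mathrm ir\alpha(a,a')$ is diagonally dominant, hence PSD. Thus $\Phi e^{\mathrm ir\alpha}$ is PSD, and so are $\Phi F$ and $\Phi(F-c_0)$. It follows that
$$
\sum_{j,l}G^k\Phi\Big[\Big(\frac GN+t^2\Big)F-\frac{c_0t^2}2\Big]\ge\frac{c_0t^2}2\sum_{j,l}G^k\Phi\ge\frac{c_0t^2}2\sum_{j,l}G^k .
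$$
The bracket is at most one. It is positive only if $G_{jl}>-t^2N$ and $F_{jl}\ge c_0t^2/2$. Call such pairs *balanced*. Since $\Phi=e^{O(\sqrt N)}$,
$$
\sum_{j,l}G_{jl}^k\le e^{o(N)}\sum_{\rm balanced}G_{jl}^k .
$$

Balanced pairs have $\alpha_{jl}=o(1)$, because $F\le e^{-m\alpha^2/4}$. By (15) and (20), they satisfy
$$
(eG_{jl}/k)^k\le e^{|G_{jl}|}\le e^{Ct^2N}O_{jl}.
$$
The off-diagonal sum is now bounded by Lemma 4 and (14). Each diagonal term is at most $(CtN/d)^{2d}\le L^{1/2}$, because $\delta\ll\epsilon$. This proves (18).

For (19), choose an even $k\in(|G_{jl}|-2,|G_{jl}|]$. Then $e^{|G_{jl}|}\le e^2(eG_{jl}/k)^k$, with the last factor read as $1$ when $k=0$. Sum over $k$. ∎

### D. Marked Blocks

The bound (19) has no exponential margin. We create one by discarding a small atypical part of each $w_j$.

Mark each block with $\xi_i\ne0$ independently with probability $b$. Let $\beta$ record the marked blocks and their values. Set $\chi_j(\beta)=1$ if, for every $a\in\Omega$ and $g\in\mathcal D$,
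$$
\Big|\#\{i\text{ marked}:u_{j,i}=a,\ \xi_i=g\}-bt\,v_g(a)\,\#\{i:u_{j,i}=a\}\Big|\le s\,btN,
$$
and set $\chi_j(\beta)=0$ otherwise. When $\chi_j=1$, at most $CtN$ blocks are marked. Define
$$
K_{jl}(\omega):=\mathsf E\big[\chi_j\chi_l\,w_j^{1/2+\mathrm i\omega}w_l^{1/2-\mathrm i\omega}\big],
$$
$$
\Delta_{jl}:=\max_{a,g}\Big|\frac1N\sum_i\mathbf 1[u_{j,i}=a]\,(v_g(u_{l,i})-1)\Big| .
$$
Note that $|G_{jl}|\le CtN\Delta_{jl}$.

**Lemma 6.** We have
$$
\mathsf E[(1-\chi_j)\sqrt{w_j}]\le Ce^{-cs^2btN}\,\mathsf E\sqrt{w_j}, \tag{21}
$$
$$
K_{jl}(0)\le2e^{-c\Delta_{jl}^2btN}B_{jl}\qquad\text{if }\Delta_{jl}\ge Cs. \tag{22}
$$

*Proof.* Under the law proportional to $\sqrt{w_j}\,\pi^N$, block $i$ is marked with value $g$ with probability $bt\,v_g(u_{j,i})(1+O(t))$. Under the pair law, this probability is $bt\,v_g(u_{j,i})v_g(u_{l,i})(1+O(t))$.

In the first case, every mean count is within $O(bt^2N)$ of its target. In the second case, some mean count misses its target by at least $(c\Delta_{jl}-Ct)btN$. The counts are sums of independent Bernoulli variables with total mean $O(btN)$. Bernstein's inequality gives both claims. ∎

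### E. Completion of the Proof

Call $(j,l)$ *good* if $j\ne l$ and $|G_{jl}|\le d/10$. We prove
$$
\sum_{\rm good}K_{jl}(\omega)\ge|S(\omega)|^2-L^2e^{-2\kappa tN} \tag{23}
$$
uniformly in $\omega$, in each of three cases.

- **Case I.** $|v_g(a)^{2\mathrm i\omega}-1|\le s$ for all $g,a$.
- **Case II.** Case I fails, but $|v_g(a)^{2\mathrm i\omega}-v_g(a')^{2\mathrm i\omega}|\le s$ for all $g$ whenever $a,a'$ have the same $\mathcal Y$-part.
- **Case III.** Neither of the above holds.

Only Case III uses Assumption 1.

We first record an elementary fact. Consider a sum of complex terms that includes a positive term of order one and a term of modulus at least $ct$ whose phase is at distance at least $cs$ from $1$. If the sum of the moduli is bounded, then the modulus of the sum is at most $e^{-cs^2t}$ times the sum of the moduli.

Outside Case I, this applies at $cN$ blocks of every word, by (R2). Hence
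$$
|S(\omega)|\le Le^{t^2N-cs^2tN}\qquad\text{in Cases II and III}. \tag{24}
$$

*Cases I and II.* Given $\beta$, the unmarked blocks are independent, and each $g\in\mathcal D$ has probability $(1-b)t+O(t^2)$. Set
$$
\phi_{j,i}(g):=v_g(u_{j,i})^{1+2\mathrm i\omega}\,\bar\vartheta_{i,g},
$$
where $\vartheta_{i,g}:=1$ in Case I and $\vartheta_{i,g}:=v_g(u_{1,i})^{2\mathrm i\omega}$ in Case II. These phases are common to all words, so they cancel in $K_{jl}$. By (R1), $\phi_{j,i}(g)=v_g(u_{j,i})+O(s)$, and $\phi_{j,i}(0)=1$.

Write $\phi_{j,i}=\mu_{j,i}(1+\psi_{j,i})$, where $\mu_{j,i}=1+O(t)$ is its conditional mean. Let $z_i(j,l)$ be the conditional mean of $\psi_{j,i}\bar\psi_{l,i}$, and put
$$
C_j(\beta):=\chi_j\,q_j^{1/2+\mathrm i\omega}\prod_{i\text{ marked}}v_{\xi_i}(u_{j,i})^{1+2\mathrm i\omega}\prod_{i\text{ unmarked}}\mu_{j,i}.
$$
Then
$$
K_{jl}(\omega)=\mathsf E_\beta\Big[C_j\bar C_l\prod_{i\text{ unmarked}}(1+z_i)\Big].
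$$
Each $z_i$ is a PSD matrix with $|z_i|\le Ct$. When $\chi_j=1$,
$$
\sum_{i\text{ unmarked}}z_i=(1-b)G_{jl}+O(stN). \tag{25}
$$
At $\omega=0$, the error in (25) is $O(t^2N)$.

Let $e_k(z)$ be the $k$th elementary symmetric polynomial in the unmarked $z_i$. Define the truncated kernel
$$
\tilde K_{jl}:=\mathsf E_\beta\Big[C_j\bar C_l\sum_{k\le d}e_k(z)\Big].
$$
Every $e_k(z)$ is PSD and $e_0=1$. Therefore
$$
\sum_{j,l}\tilde K_{jl}\ge\Big|\sum_j\mathsf E_\beta C_j\Big|^2\ge|S(\omega)|^2-L^2e^{-3\kappa tN}. \tag{26}
$$
In Case I, the second inequality follows from (21), since $\mathsf E_\beta C_j=\mathsf E[\chi_jw_j^{1/2+\mathrm i\omega}]$. In Case II, it follows from (24).

We need two estimates to compare $\tilde K$ with $K$. First, $|C_j|$ is at most its value at $\omega=0$. Using (25) at $\omega=0$, and then (15), gives
$$
\mathsf E_\beta|C_jC_l|\le K_{jl}(0)\,e^{-(1-b)G_{jl}+Ct^2N}\le\frac{K_{jl}(0)}{B_{jl}}\,e^{bG_{jl}+Ct^2N}. \tag{27}
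$$
Second, apply Cauchy's estimate to $\prod_i(1+\zeta z_i)$, using $|1+w|\le e^{\operatorname{Re}w+|w|^2/2}$. For $0<r\le3$, this gives
$$
|e_k(z)|\le r^{-k}\exp\big(r(1-b)|G_{jl}|+CstN\big). \tag{28}
$$

There are four kinds of pairs.

1. **Diagonal pairs.** We have $|e_k(z)|\le(CtN)^k/k!$. With (27), this gives
$$
|\tilde K_{jj}|\le e^{CbtN}(CtN/d)^d\le L^{1/2}.
$$

2. **Good pairs.** Taking $r=3$ in (28) gives $|e_k(z)|\le3^{-k}e^{0.4d}$. The bound (27) is at most $e^{0.1d}$. Summing over $k>d$ gives $|\tilde K_{jl}-K_{jl}(\omega)|\le e^{-d/2}$.

3. **Pairs with $d/10<|G_{jl}|\le2d$.** Take $r=1$. If $G_{jl}<0$, then (27) and (28) give the exponent $|G_{jl}|-2b|G_{jl}|+CstN$. If $G_{jl}>0$, then $\Delta_{jl}\ge c\delta$, and (22) supplies an additional factor $2e^{-c\delta^2btN}$. Since $s\ll\delta^2b$, in both cases
$$
|\tilde K_{jl}|\le e^{|G_{jl}|}e^{-c\delta^2btN}.
$$
By (19), these pairs contribute at most $L^2e^{-c\delta^2btN}$.

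4. **Pairs with $|G_{jl}|>2d$.** Take $r=d/|G_{jl}|$. The bound (27) is at most $e^{CbtN}$, so
$$
|\tilde K_{jl}|\le e^{CbtN}\Big(\frac{e|G_{jl}|}d\Big)^d\le e^{CbtN}\Big(\frac2e\Big)^d\Big(\frac{eG_{jl}}{2d}\Big)^{2d}.
$$
By (18) and $b\ll\delta$, these pairs contribute at most $L^2e^{-d/5}$.

The total error is at most $L^2e^{-3\kappa tN}$. Together with (26), this proves (23) in Cases I and II.

*Case III.* For $x_0\in\mathcal X$, the function $v_{(0,x_0,0)}^2$ depends only on the three middle symbols of a letter. Denote it by $\lambda_{x_0}(a,\sigma)$, with $a\in\mathcal X^3$ and $\sigma\in\mathcal Y^3$. Every $v_g^2$ is a product of three such single-position ratios.

Hence, for some $x_0$ and $\sigma$, two of the phases $\lambda_{x_0}(a,\sigma)^{\mathrm i\omega}$, $a\in\mathcal X^3$, are more than $s/3$ apart. There is thus a nonempty proper subset $\mathcal C\subset\mathcal X^3$ whose phases are at distance at least $cs$ from those of its complement. Let $f$ be the indicator on $\Omega$ that the three middle symbols lie in $\mathcal C\times\{\sigma\}$. By (2),
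$$
\sum_aV(a)f(a)(v_g(a)-1)=V_\sigma(\mathcal C-g)-V_\sigma(\mathcal C).
$$
The indicator of $\mathcal C$ has a nonzero Fourier coefficient at a nontrivial character. By Assumption 1, $g\mapsto V_\sigma(\mathcal C-g)$ is therefore not constant. There are finitely many choices of $(\mathcal C,\sigma)$, so the displayed quantity has modulus at least $c$ for some $g$.

Fix a sufficiently small $c_1>0$ depending only on $W$, and consider any pair $(j,l)$.

- Suppose $f(u_{j,i})\ne f(u_{l,i})$ for fewer than $c_1N$ blocks. Then (R2) for $u_l$ gives
$$
\Big|\frac1N\sum_if(u_{j,i})(v_g(u_{l,i})-1)\Big|\ge c .
$$
Hence $\Delta_{jl}\ge c$, and (22) gives $|K_{jl}(\omega)|\le2e^{-cbtN}B_{jl}$.

- Otherwise, whenever $\chi_j=1$, at least $c_1N/2$ of these blocks are unmarked. At each of them, (R1) shows that the two words have phases at least $cs$ apart at $\xi_i=(0,x_0,0)$. Conditioning on $\beta$ and using the elementary fact above gives $|K_{jl}(\omega)|\le e^{-cs^2tN}B_{jl}$.

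By (15) and (19),
$$
\sum_{\rm good}|K_{jl}(\omega)|\le L^2e^{-cs^2tN}.
$$
Together with (24), this proves (23) in Case III.

*Integration.* Under Assumption 1, take $\nu=\nu_*$. Otherwise, use Lemma 2 to choose an admissible $\nu$ supported where Case I holds. By (4), $\int K_{jl}\,d\nu\le O_{jl}$. Integrating (23) and applying Lemma 4 gives
$$
2\,\mathrm{Err}+L^2e^{-\epsilon tN}\ge\sum_{j\ne l}O_{jl}\ge\int|S(\omega)|^2\,\nu(d\omega)-L^2e^{-2\kappa tN}.
$$
This implies (10) for large $N$. ∎
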